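\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[top=2cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\UIHPT}{\textup{\textsf{UIHPT}}}
\newcommand{\IIC}{\textup{\textsf{IIC}}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Piic}{\Pb_{\IIC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\thk}{th}

\newtheorem{Th}{\bf Theorem}
\newtheorem{Prop}{\bf Proposition}
\newtheorem{Lem}{\bf Lemma}
\theoremstyle{definition}
\newtheorem{Def}{\bf Definition}
\newtheorem{Rk}{\bf Remark}

\title{\textsc{Universality of the Incipient Infinite Cluster of the Uniform Infinite Half-Planar Triangulation}}
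\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Richier constructed the Incipient Infinite Cluster ($\IIC$) of annealed site percolation on the Uniform Infinite Half-Planar Triangulation. He conjectured that it also arises when the critical cluster of the origin is conditioned to reach a large graph distance, or to have a large hull perimeter. We prove this conjecture. The convergence persists when the percolation parameter tends to its critical value from either side and at any rate. For the volume, the hull volume and the hull perimeter, the exact value may be prescribed. We also characterize the conditionings that lead to the $\IIC$.
\end{abstract}

\section{Introduction}

This paper is about the neighbourhood of the origin in the percolated (type 2) Uniform Infinite Half-Planar Triangulation ($\UIHPT$), given that the open cluster $\C$ of the origin is large. On the square lattice, Kesten~\cite{K86} showed that critical percolation conditioned to connect the origin to distance $n$ (the \textit{one-arm event}) converges as $n\to\infty$. The limit is the Incipient Infinite Cluster ($\IIC$), and J\'arai~\cite{J} later recovered it from several other constructions.

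On random triangulations, Angel~\cite{A03,A04} identified the threshold $p_c=1/2$ by means of the \textit{peeling process}. Exponents for the size of critical clusters were then obtained in the half-plane~\cite{AC} and in the plane or the sphere~\cite{CK,GMS,BCM,Me}. Let $\Pb_p$ be the annealed law of site percolation on the $\UIHPT$, the origin being the only open boundary vertex. Richier~\cite[Theorem 2]{R} built a measure $\Piic$ such that, for the local topology,
\[\Pb_p(\cdot\mid|\C|=\infty)\underset{p\downarrow p_c}{\Longrightarrow}\Piic\quad\text{and}\quad\Pb_{p_c}(\cdot\mid h\geq n)\underset{n\to\infty}{\Longrightarrow}\Piic,\]
where $h$ is the maximum of a random walk attached to the peeling of $\C$. Both conditionings can be read off this walk. In the remark that closes~\cite[Section 5]{R}, he predicted the same limit for a long exploration, and conjectured it for a large hull perimeter and for the one-arm event. Hillairet~\cite{Hi} has since constructed the one-arm $\IIC$ on any fixed planar triangulation with no infinite closed cluster, which gives a \textit{quenched} $\IIC$ on the $\UIHPT$. The annealed question is of a different kind, since the conditioning then acts on the map too.

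\medskip

We prove Richier's conjecture in a stronger form. Let $\rad$ be the largest distance, in the whole map, between the origin and a vertex of $\C$. Theorem~\ref{thm:main} asserts that
\[\Pb_p(\cdot\mid\rad\geq n)\Longrightarrow\Piic\quad\text{and}\quad\Pb_p(\cdot\mid S=n)\Longrightarrow\Piic\qquad\text{as }(p,n)\to(p_c,\infty),\]
where $S$ is the volume of $\C$, the volume of its hull or the perimeter of its hull. No relation between $p$ and $n$ is required, and $p$ may be subcritical. The theorem also covers the conditioning $\{S\geq n\}$ for a class of functionals that includes $h$, the duration of the exploration and the intrinsic radius of $\C$. We take Richier's construction of $\Piic$ as an input.

The proof relies on \textit{grafting}, which slides a finite piece of map between the origin and the rest of the configuration. Theorem~\ref{thm:criterion} says that a conditioning which makes the hull large leads to the $\IIC$ exactly when it is asymptotically stable under grafting. This follows the pattern of results of Abraham \& Delmas~\cite{AD} and He~\cite{He} on Galton-Watson trees. In particular, the observation that a lower bound suffices, and is automatic for monotone functionals, comes from~\cite{He}. Exact sizes are handled by a pattern argument, in the manner of~\cite{K63,Ma,HK}.

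Most of the work goes into the one-arm event, because grafting creates shortcuts and may decrease the radius. We show that at every scale, the $\IIC$ has a \textit{bottleneck} with probability bounded below. We then show that at many scales, grafting a bottleneck onto the conditioned map increases its radius. This prevents the law of the radius from having heavy atoms, which is what the criterion needs.

\section{Definitions and results}

\noindent\textbf{Notation.} We let $\N=\{1,2,\ldots\}$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless otherwise stated, limits of quantities depending on $p$ and $n$ are taken as $(p,n)\to(1/2,\infty)$, all other parameters being fixed.

\subsection{Random planar maps and percolation}\label{sec:maps}

\noindent\textbf{Maps.} A half-planar triangulation is a rooted, locally finite, one-ended triangulation without self-loops, whose boundary is a simple path identified with $\Z$. Its origin $\rho$ is the vertex $0$, and $d$ is its graph distance. Vertices are black (open) or white (closed). For $x\geq0$, let $\Omega_x$ be the set of such maps whose black boundary vertices are $-x,\ldots,0$. Under $\Pb^x_p$, the map $M\in\Omega_x$ is the $\UIHPT$ and its inner vertices are black independently with probability $p$. We omit $x$ when $x=0$, and $p$ when $p=1/2$. An event is \textit{local} if it is determined by a ball of fixed radius around $\rho$. The symbol $\Rightarrow$ stands for weak convergence in the local topology, that is, convergence of the probabilities of all local events.

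\bigskip

\noindent\textbf{The spatial Markov property.} Suppose that a half-planar triangulation $M'$ is made of all but finitely many faces of $M$. The missing faces, with their colours and their position relative to the two rooted boundaries, form a \textit{region} $e$. We write $M=e*M'$, and $|e|$ for the number of faces of $e$. By~\cite{A04,AR}, the percolated $\UIHPT$ is of the form $e*M'$ with probability
\begin{equation}\label{eqn:weight}
w_p(e)=9^{-|e|}(6p)^{i}(6-6p)^{j},
\end{equation}
where $i$ and $j$ count the black and white vertices of $e$ that are inner vertices of $M$. This event is local. Given that it occurs, $M'$ is a $\UIHPT$ whose inner vertices are percolated with parameter $p$. We call $w:=w_{1/2}$ the \textit{weight}.

In particular, \textit{peeling} a boundary edge, that is, revealing its face, has the following outcomes~\cite{A04,AC}. The third vertex is an inner vertex with probability $2/3$. For each side and each $k\in\N$, it is the boundary vertex $k$ edges away on that side with probability $q_k>0$, where
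\[q_k\sim ck^{-5/2},\qquad\sum_kq_k=\frac16,\qquad\sum_kkq_k=\frac13.\]
In that case the face cuts off a \textit{hole}, which contains an independent percolated Boltzmann triangulation of the $(k+1)$-gon. Holes are always added to the explored region. The laws of the $\UIHPT$ and of Boltzmann triangulations are invariant under re-rooting along the boundary and under reflection.

If $K$ is a finite connected set of vertices that meets the boundary, we denote by $M\ominus K$ the half-planar triangulation left after deleting the faces incident to $K$ and the finite parts that they cut off. It is obtained by peeling boundary edges incident to $K$ until there are none.

\bigskip

\noindent\textbf{Sizes of the cluster.} Let $\C$ be the open cluster of $\rho$. Its \textit{hull} $\Hc$ is the union of $\C$ and of the finite components of its complement. We write $|\C|$ and $|\Hc|$ for their numbers of vertices. For $M\in\Omega$, the perimeter $|\partial\Hc|$ is the degree of the outer face of $\Hc$, which is also the number of triangles with exactly two vertices in $\Hc$. It is infinite by convention when $\C$ is. We let $\|M\|$ be the number of triangles with at least one vertex in $\Hc$, and
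\[\rad(M):=\sup_{v\in\C}d(\rho,v),\qquad D(M):=\sup_{v\in\C}d(v,\partial M).\]
The \textit{intrinsic radius} is defined like $\rad$, using open paths only.

The \textit{left exploration} peels at each step the boundary edge that is white on the left and black on the right. The black boundary vertices of the unexplored map form a segment ending at $\rho$. A step is called black if it modifies this segment, and white otherwise. Let $B_t+1$ be the size of the segment after $t$ black steps, let $T$ be the index of the black step that swallows it, and let $h:=\sup_{t<T}B_t$. Under $\Pb$ and before time $T$, $B$ is a random walk with the centered step law
\[\mu(1)=2/3,\qquad\mu(-k)=2q_k\quad(k\in\N).\]
Let $V$ be the renewal function of the strict descending ladder heights of this walk, with $V(0)=1$ and $V=0$ on negative integers. It is nondecreasing, and satisfies $V(x)\sim c\sqrt x$ as well as $V(x)=\sum_k\mu(k)V(x+k)$ for $x\geq0$ (see~\cite{BD} for this identity).

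\bigskip

\noindent\textbf{The incipient infinite cluster.} We use the following results of~\cite{R}, whose numbering is that of the arXiv version of April 2017.

\begin{itemize}
\item[(R1)] (Theorem 2.) As $p\downarrow1/2$, $\Pb_p(\cdot\mid|\C|=\infty)\Rightarrow\Piic$, a probability measure on $\Omega$.

\item[(R2)] (Proofs of Lemmas 4 and 8.) As $p\downarrow1/2$, $\Pb^x_p(|\C|=\infty)/\Pb_p(|\C|=\infty)\to V(x)$.

\item[(R3)] (Sections 3 and 5.3.) Under $\Piic$, the map consists of $\Hc$ and two white hulls, glued along two strips of bicoloured triangles called necklaces. Each hull is a one-ended tree of finite cycles, each filled with a finite triangulation. The left necklace is the sequence of triangles revealed by the left exploration, and the right one is its counterpart on the right.

The cycles and necklaces are coded by six independent processes. Two sequences of fair coins tell, along each necklace, which steps are black and which are white. Two $\mu$-walks $W^l,W^r$ record the variation in length of the white boundaries at white steps. Two $\mu$-walks $A^l,A^r$ code the left and right contours of $\Hc$, and $A^l=B$ is conditioned to stay nonnegative. All walks start from $0$.

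The vertices $z_1,z_2,\ldots$ that separate $\rho$ from infinity in $\C$ correspond to the strict descending ladder heights $-g_1>-g_2>\cdots$ of $A^r$. The left exploration reaches $z_k$ at the black step $b_k:=1+\max\{t:A^l_t=g_k-1\}$.

\item[(R4)] (Lemma 1 and Corollary 1.) The increments of $(g_k)$ are i.i.d.\ and equal $i$ with probability $3\sum_{j\geq i}q_j$. Given $g_k$, the time $b_k$ is a sum of $g_k$ independent copies of the hitting time of $1$ by a $\mu$-walk.
\end{itemize}

\subsection{Gates and patches}

Let $M\in\Omega_x$ and let $z\in\C$ be an inner vertex. We denote by $\C_z$ the set of vertices joined to $\rho$ by an open path that avoids $z$.

\begin{Def}
The vertex $z$ is a \textit{gate} if $\C_z$ is finite and $z$ belongs to $M_z:=M\ominus\C_z$. Then $z$ is the only black boundary vertex of $M_z$. We root $M_z$ at $z$, so that $M=a*M_z$ with $M_z\in\Omega$. A \textit{patch} is a region $a$ that arises in this way from some $M\in\Omega$.
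\end{Def}

There are countably many patches. When $\C$ is infinite, the gates are the inner vertices visited by every infinite simple open path from $\rho$, and they are ordered by these visits. If $a$ is a patch and $M\in\Omega$ is arbitrary, the origin of $M$ is a gate of $a*M$, with patch $a$. We call $M\mapsto a*M$ the \textit{grafting} of $a$, and set $[a]:=a*\Omega$. By the spatial Markov property,
\begin{equation}\label{eqn:graft}
\Pb_p(a*F)=w_p(a)\Pb_p(F)\quad\text{for every event }F\subset\Omega.
\end{equation}

Let $e$ be a region, with $M=e*M'$. Its \textit{thickness} $\thk(e)$ is the distance in $M$ from $\rho$ to $M'$. Its \textit{width} $\wid(e)$ is the least $L$ such that all the boundary vertices of $M'$ incident to a face of $e$ lie in $[-L,L]$. We say that $e$ \textit{covers} a set of boundary vertices of $M$ if none of them belongs to $M'$.

\begin{Def}
A \textit{monotone size} is a measurable function $S:\Omega\to[0,\infty]$ that is bounded on each set $\{\|M\|\leq K\}$, has $\Pb_p(S\geq n)>0$ for all $p\in(0,1)$ and $n\in\N$, and satisfies $S(a*M)\geq S(M)$ for every patch $a$ and every $M\in\Omega$.
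\end{Def}

\subsection{Statement of the results}

\begin{Th}\label{thm:criterion}
Let $p_n\to1/2$ and let $E_n\subset\Omega$ be events with $\Pb_{p_n}(E_n)>0$. Then $\Pb_{p_n}(\cdot\mid E_n)\Rightarrow\Piic$ if and only if the following two conditions hold.
\begin{itemize}
\item[\textup{(a)}] For every $K$, $\Pb_{p_n}(\|M\|\leq K\mid E_n)\to0$.
\item[\textup{(b)}] For every patch $a$, $\liminf_{n\to\infty}\Pb_{p_n}(a*M\in E_n)/\Pb_{p_n}(M\in E_n)\geq1$.
\end{itemize}
\end{Th}

\begin{Th}\label{thm:main}
As $(p,n)\to(1/2,\infty)$, each of the following measures converges weakly to $\Piic$ for the local topology.
\begin{itemize}
\item[\textup{(i)}] $\Pb_p(\cdot\mid\rad\geq n)$.
\item[\textup{(ii)}] $\Pb_p(\cdot\mid S\geq n)$, for every monotone size $S$. This includes $|\C|$, $|\Hc|$, $|\partial\Hc|$, $h$, $T$, $D$ and the intrinsic radius.
\item[\textup{(iii)}] $\Pb_p(\cdot\mid S=n)$, for $S\in\{|\C|,|\Hc|,|\partial\Hc|\}$.
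\end{itemize}
\end{Th}

\begin{Rk}
The three conditionings proposed in~\cite{R} correspond to $p=1/2$ and to $\rad$, $|\partial\Hc|$ and $T$. The assumption $p\to1/2$ cannot be dropped for any of the functionals named above. Indeed, they all ignore the colour of an inner vertex of degree two adjacent to the boundary vertices $1$ and $2$. Such a vertex thus remains black with probability $p$ after conditioning.
\end{Rk}

\section{Grafting of patches}

\subsection{Deterministic properties}

A finite set $\Ac$ of patches is an \textit{antichain} if none of the sets $[a]$, $a\in\Ac$, contains another. Its weight is $\sum_{a\in\Ac}w(a)$. The first lemma shows that these sets are disjoint on maps with a large hull.

\begin{Lem}\label{lem:nest}
Let $a,a'$ be patches. Either one of $[a]$ and $[a']$ contains the other, or $\|M\|\leq|a|+|a'|$ for every $M\in[a]\cap[a']$.
\end{Lem}

\begin{proof}
Let $M\in[a]\cap[a']$, with corresponding gates $z$ and $z'$. If $z'\notin\C_z$, then $\C_z\subset\C_{z'}$ and so $M_{z'}\subset M_z$. Replacing $M_{z'}$ by another map leaves $a$ in place, whence $[a']\subset[a]$. The case $z\notin\C_{z'}$ is symmetric.

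Suppose now that $z'\in\C_z$ and $z\in\C_{z'}$. Then $z'\notin M_z$, so the cluster of $z$ in $M_z$ lies in $\C_{z'}$. The hull of $M_z$ is therefore disjoint from the infinite connected map $M_{z'}$. This hull is $\Hc\cap M_z$, since the boundary of $M_z$ is white except at $z$. Hence every triangle that touches $\Hc$ belongs to $a$ or to $a'$.
\end{proof}

\begin{Lem}\label{lem:concat}
Let $M=e*M'$ with $M,M'\in\Omega$, and assume that the origin of $M'$ belongs to $\C$. Let $z$ be a gate of $M'$ whose patch $a$ covers $[-\wid(e),\wid(e)]$. Then $z$ is a gate of $M$, whose patch has width $\wid(a)$ and thickness at least $\thk(e)$.
\end{Lem}

\begin{proof}
Open paths enter $M'$ only through its origin, so $\C_z(M)\cap M'=\C_z(M')$. Thus no face of $M'_z$ touches $\C_z(M)$. By the covering assumption, $M'_z$ does not touch $e$. Each of its boundary edges is therefore a boundary edge of $M$, or borders a face that touches $\C_z(M)$. It follows that $M_z=M'_z$.
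\end{proof}

\begin{Lem}\label{lem:sizes}
The functionals listed in Theorem~\ref{thm:main}\textup{(ii)} are monotone sizes. For $S\in\{|\C|,|\Hc|,|\partial\Hc|\}$, we have $S(a*M)=s(a)+S(M)$, where $s(a)\in\N$ depends only on $a$ and $S$. Moreover, for every vertex $v$ of the cluster of $M$,
\begin{equation}\label{eqn:rad}
\thk(a)+\min_{|u|\leq\wid(a)}d_M(u,v)\leq\rad(a*M)\leq3|a|+\rad(M),
\end{equation}
where $u$ ranges over boundary vertices of $M$.
\end{Lem}

\begin{proof}
The boundary of $M$ consists of its origin and two infinite white paths. So the cluster and the hull of $a*M$ intersect $M$ in the cluster and the hull of $M$, and their traces on $a$ do not depend on $M$. This gives the additivity. The intrinsic radius is monotone because open paths enter $M$ through its origin. The functional $D$ is monotone because a path from $M$ to $\partial(a*M)$ meets $\partial M$.

As long as the left exploration of $a*M$ reveals faces of $a$, it does not depend on $M$. It is not killed during this time, since $M$ could have an infinite cluster. It can leave $a$ only through the edge $(-1,0)$ of $M$, and then reveals the same triangles as the left exploration of $M$. By planarity, the left boundary of $M$ is disjoint from the right boundary of $a*M$. The black steps of $M$ before $T(M)$ are thus reproduced from a nonnegative starting level, so $T$ and $h$ are monotone. All seven functionals are at most $3\|M\|$, and exceed any given value with positive probability.

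For the lower bound in~\eqref{eqn:rad}, take a geodesic from $\rho$ to $v$ in $a*M$ and consider its last edge that is not in $M$. This edge belongs to a face of $a$, so it ends at a boundary vertex $u$ of $M$ with $|u|\leq\wid(a)$. The upper bound holds because $a$ has at most $3|a|$ vertices.
\end{proof}

\subsection{The gates of the $\normalfont{\IIC}$}

Under $\Piic$, the gates are the vertices $z_k$. We denote their patches by $a_k$. For $x\in\N$, stop the left exploration when $B$ first equals $x$. Let $M^x\in\Omega_x$ be the unexplored map, $\Qb_x$ its law under $\Piic$, and $J_x$ the interval of its boundary vertices that touch the explored region. For a map $M'\in\Omega_x$ with an infinite cluster, let $\omega(M')$ be the width of the region associated with its first gate, or $\infty$ if it has no gate.

\begin{Lem}\label{lem:iic}
The following hold under $\Piic$.
\begin{itemize}
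\item[\textup{(i)}] Let $e$ be a region as in Lemma~\ref{lem:concat}, for instance a patch. Then $\Piic(e*F)=w(e)\Piic(F)$ for every event $F\subset\Omega$.
\item[\textup{(ii)}] Almost surely, every face belongs to $a_k$ for $k$ large enough.
\item[\textup{(iii)}] For all $\lambda,\varepsilon>0$, $\liminf_{k\to\infty}\Piic\big(a_k\text{ covers }[-\lambda k^2,\lambda k^2],\ \wid(a_k)\leq\varepsilon k^2\big)>0$.
\item[\textup{(iv)}] The families $(|J_x|/x:x\in\N)$ and $(\omega(M^x)/x:x\in\N)$ are tight.
\end{itemize}
\end{Lem}

\begin{proof}
The cluster of $e*M'$ is infinite if and only if that of $M'$ is. Hence (i) holds for $\Pb_p(\cdot\mid|\C|=\infty)$, with $w_p$ in place of $w$. By (R1) it passes to the limit for local $F$, and then extends to all $F$.

By (R3), $a_k$ consists of the triangles of each necklace up to the first one that contains $z_k$, and of the cycles that they enclose. This gives (ii). For $s\in\{l,r\}$, let $m^s_k$ be the number of white steps among these triangles on side $s$, and let $\underline W^s$ be the running minimum of $W^s$. Then
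\begin{equation}\label{eqn:width}
a_k\text{ covers }\big[\underline W^l_{m^l_k},-\underline W^r_{m^r_k}\big]\quad\text{and}\quad\wid(a_k)=1+\max_{s\in\{l,r\}}\big(W^s_{m^s_k}-\underline W^s_{m^s_k}\big).
\end{equation}
The pair $(m^l_k,m^r_k)$ is a function of $A^l$, $A^r$ and the coins, so it is independent of $(W^l,W^r)$.

In (R4), the increments of $(g_k)$ have tail $\sim ct^{-1/2}$. The hitting time has tail $\sim ct^{-2/3}$, by Kemperman's formula and the local limit theorem. Thus $g_k/k^2$ and $b_k/g_k^{3/2}$ converge in law to positive stable variables. Since the coins are fair, $m^l_k/b_k\to1$. Hence $m^l_k/k^3$ is asymptotically tight in $(0,\infty)$. So is $m^r_k/k^3$, because $\Piic$ is invariant under reflection by (R1).

The processes $(k^{-2}W^s_{\lfloor tk^3\rfloor})_{t\geq0}$ converge to a spectrally negative $3/2$-stable process $Y$. For every $t>0$, the event $\{\underline Y_t<-\lambda,\ Y_t-\underline Y_t<\varepsilon/2\}$ has positive probability, as one sees by placing a large jump just before $t$. By compactness, the corresponding probability for $W^s$ is bounded below for large $k$, uniformly for $t$ in a compact subset of $(0,\infty)$. Conditioning on $(m^l_k,m^r_k)$ in~\eqref{eqn:width} yields (iii).

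For (iv), let $k=\lceil\lambda\sqrt x\rceil$. If $\lambda$ is large, then $g_k>x$ with probability close to one, uniformly in $x$. In that case $z_k$ is an inner vertex of $M^x$. The gates of $M^x$ are the $z_j$ not yet discovered, and $(M^x)_{z_j}=M_{z_j}$ because all the revealed triangles touch $\C_{z_j}$. So $|J_x|$ and $\omega(M^x)$ are at most
\[x+2+\max_{s}\max_{t\leq m^s_k}\big(W^s_t-\underline W^s_t\big),\]
which is $O(k^2)$ in probability.
\end{proof}

\begin{Rk}\label{rk:antichain}
If $\mathcal F$ is a set of patches with $\Piic(\bigcup_{a\in\mathcal F}[a])>\beta$, then $\mathcal F$ contains an antichain of weight larger than $\beta$. To see this, take a large finite subset of $\mathcal F$, keep the maximal sets $[a]$, and use $\Piic([a])=w(a)$.
\end{Rk}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\nu_n:=\Pb_{p_n}(\cdot\mid E_n)$. By~\eqref{eqn:graft} and the continuity of $w_p(a)$ in $p$, condition (b) is equivalent to
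\[\liminf_{n\to\infty}\nu_n([a])\geq w(a)=\Piic([a])\quad\text{for every patch }a.\]
If $\nu_n\Rightarrow\Piic$, this holds because $[a]$ is local. So does (a), because the local event $\{|\C|\leq3K\}$ contains $\{\|M\|\leq K\}$ and is $\Piic$-null.

Conversely, assume (a) and (b). Let $F$ be a local event and $\varepsilon>0$. By Lemma~\ref{lem:iic}(ii), the sets $[a]$ contained in $F$ cover $F$ up to a $\Piic$-null set. So there is an antichain $\Ac$ of such patches with weight at least $\Piic(F)-\varepsilon$. By Lemma~\ref{lem:nest}, for some $K$,
\[\nu_n(F)\geq\sum_{a\in\Ac}\big(\nu_n([a])-\nu_n(\|M\|\leq K)\big).\]
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\liminf\nu_n(F)\geq\Piic(F)$. The same applies to the complement of $F$, so $\nu_n(F)\to\Piic(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Along any sequence $(p,n)\to(1/2,\infty)$, the events $\{S\geq n\}$ satisfy (a) and (b) by the definition of a monotone size. The examples are given by Lemma~\ref{lem:sizes}.
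\end{proof}

\section{Conditioning on the exact size}

In this section, $S$ is one of $|\C|$, $|\Hc|$ and $|\partial\Hc|$. When $\C$ is finite, let $e(M)$ be the region deleted in $M\ominus\C$. It contains all the faces that touch $\Hc$, determines $S$, and takes each possible value $e$ with probability $w_p(e)$.

\bigskip

\noindent\textbf{Buds.} A \textit{bud} is a pair of parallel edges that encloses either a single black vertex (a \textit{small} bud), or just two adjacent black vertices of degree three (a \textit{large} bud). The endpoints of the parallel edges are its \textit{poles}. Since there are no self-loops, every inner black vertex of degree two is enclosed in a bud, and so is every adjacent pair of inner black vertices of degree three. For the same reason, an inner pole has degree at least four. So no pole is enclosed in a bud, distinct buds have disjoint interiors, and changing the size of a bud neither creates nor destroys another one.

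Call an edge \textit{eligible} if it has an endpoint in $\C$ (when $S=|\C|$), an endpoint in $\Hc$ (when $S=|\Hc|$), or exactly one endpoint in $\Hc$ (when $S=|\partial\Hc|$). There are at least $S$ eligible edges. In the first two cases this is because degrees are at least two. In the third, each triangle counted by $S$ has two eligible edges. A bud is eligible if its parallel edges are.

Replacing an eligible edge by a bud, or changing the size of an eligible bud, gives another possible value of $e(M)$. As poles are adjacent, this does not affect which of the other vertices lie in $\C$ or in $\Hc$. Turning a small eligible bud into a large one increases $S$ by exactly one: the bud contributes $2$ instead of $1$ to the volumes, and $3$ instead of $2$ to the perimeter. By~\eqref{eqn:weight}, each added vertex multiplies $w_p$ by $\gamma:=2p/27$. We let $N$ be the number of eligible buds.

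\begin{Lem}\label{lem:pattern}
There is $\delta>0$ such that $\Pb_p(S=n,\ N<\delta n)\leq e^{-\delta n}$ for all $p\geq1/4$ and $n$ large enough.
\end{Lem}

\begin{proof}
For each value $e$ of $e(M)$ with $S=n$ and $N<\delta n$, fix $n$ eligible edges and replace an arbitrary subset of them by small buds. The regions obtained from $e$ have total probability $(1+\gamma)^nw_p(e)$, counted with multiplicity. The endpoints of a replaced edge have degree at least four afterwards, so every bud of the new region is either an inserted bud or a bud of $e$. The new region therefore has at most $2n$ eligible buds, and we recover $e$ and the subset by naming the fewer than $\delta n$ of them that were not inserted. Hence
\[(1+\gamma)^n\,\Pb_p(S=n,\ N<\delta n)\leq\sum_{i\leq\delta n}\binom{2n}{i},\]
and it suffices to take $\delta$ small.
\end{proof}

\begin{Lem}\label{lem:subexp}
We have $n^{-1}\log\Pb_p(S=n)\to0$.
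\end{Lem}

\begin{proof}
Call a patch with gate $z$ \textit{simple} if $\rho$ and $z$ are the only vertices common to all open paths from $\rho$ to $z$. The first patch of the $\IIC$ is simple, so simple patches have total weight at least one. Given $\varepsilon>0$, fix a finite set $\mathcal F$ of simple patches with weight larger than $1-\varepsilon$. We include in $\mathcal F$ two patches that differ only by the size of a bud placed on the edge $(0,1)$, so that $s$ takes two consecutive values on $\mathcal F$. Let $\widehat w$ be the probability measure on $\mathcal F$ proportional to $w$. For $p$ close to $1/2$, we have $w_p\geq(1-\varepsilon)\widehat w$ on $\mathcal F$.

Consider the maps $M=a^1*(a^2*\cdots*(a^k*M'))$ with $S(M)=n$, where $a^i\in\mathcal F$ and the cluster of $M'$ is a single vertex. The latter event has probability at least $1/9$, and fixes $S(M')=s_0\in\{0,1\}$. We have $k\leq n$, so $|\C|\leq C_{\mathcal F}\,n$.

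The word $(a^1,\ldots,a^k)$ is determined by $M$ and the origin $z$ of $M'$. Indeed, the successive gates are the vertices other than $\rho$ that lie on all open paths from $\rho$ to $z$. Each map thus comes from at most $C_{\mathcal F}\,n$ words, and~\eqref{eqn:graft} gives
\[C_{\mathcal F}\,n\,\Pb_p(S=n)\geq\tfrac19(1-\varepsilon)^n\,u(n-s_0),\]
where $u$ is the renewal mass function of the law of $s$ under $\widehat w$. By the renewal theorem $u$ has a positive limit. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $L$ be the number of large eligible buds. Given $e(M)$ up to the sizes of its eligible buds, $L$ is binomial with parameters $N$ and $\gamma/(1+\gamma)$, and $S-L$ is constant. Comparing consecutive binomial probabilities, we get
\[\frac{\Pb_p(S=n-1)}{\Pb_p(S=n)}\geq\Eb_p\left[\frac{L}{\gamma(N-L+1)}\ \middle|\ S=n\right].\]
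By Hoeffding's inequality, the event that $N\geq\delta n$ and $|L/N-\gamma/(1+\gamma)|>\varepsilon$ has probability at most $2e^{-2\varepsilon^2\delta n}$. Lemmas~\ref{lem:pattern} and~\ref{lem:subexp} then show that the fraction inside the expectation tends to one in conditional probability. So the left-hand side has lower limit at least one. By iteration, so does $\Pb_p(S=n-s(a))/\Pb_p(S=n)$ for every patch $a$. By Lemma~\ref{lem:sizes}, this is condition (b) of Theorem~\ref{thm:criterion}. Condition (a) follows from $S\leq3\|M\|$.
\end{proof}

\section{Distances in the $\normalfont{\UIHPT}$ and in the $\normalfont{\IIC}$}

\subsection{Exploration process}\label{sec:layers}

We use the peeling by layers of~\cite{A03}, in which colours play no role. Let $I_0$ be a finite interval of boundary vertices of $M^{(0)}:=M$. For $j\geq0$, set $M^{(j+1)}:=M^{(j)}\ominus I_j$, let $I_{j+1}$ be the interval of boundary vertices of $M^{(j+1)}$ adjacent to $I_j$, and let $\ell_j:=|I_j|$. The vertices of $I_j$ are at distance $j$ from $I_0$, and every path that enters $M^{(j)}$ does so through $I_j$.

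The first layer is explored by repeatedly peeling the edge on the left of the leftmost remaining vertex of $I_0$. After $t$ steps, let $O_t$ be the number of remaining (old) vertices of $I_0$, and $N_t$ the number of (new) boundary vertices on their left that are known to be adjacent to $I_0$. These $X_t:=N_t+O_t$ vertices form the \textit{front}. In the $\UIHPT$, $(N_0,O_0)=(1,\ell_0)$ and the transitions are
\[N\to N+1\ \text{ with probability }\tfrac23,\qquad N\to(N-k)\vee1\ \text{ or }\ O\to(O-k)\vee1\ \text{ each with probability }q_k.\]
The layer is complete at the first step $\tau$ of the last kind with $k\geq O$, and then $\ell_1=X_\tau$. Since $O$ decreases, or the layer ends, with probability $1/6$ at each step, we have
\begin{equation}\label{eqn:tau}
\Eb[\tau^2]\leq C\ell_0^2\quad\text{and}\quad X_t\leq\ell_0+1+t.
\end{equation}
The other layers are explored in the same way.

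\begin{Lem}\label{lem:layers}
In the $\UIHPT$, uniformly in $I_0$ and $r\geq2$:
\begin{itemize}
\item[\textup{(i)}] $\Eb[\ell_r^2]\leq C(\sqrt{\ell_0}+r)^4$.
\item[\textup{(ii)}] With probability at least $c$, none of the $r^2$ boundary vertices immediately on the right of $I_0$ belongs to $M^{(r)}$. The same holds on the left.
\end{itemize}
\end{Lem}

\begin{proof}
Without the truncations, the increments of $X$ would have the centered law $\mu$. So given the past, the next increment has mean at most $C(N_t^{-1/2}+O_t^{-1/2})$ and second moment at most $C\sqrt{X_t}\leq CX_tN_t^{-1/2}$. Therefore
\[\Eb[\ell_1^2]\leq(\ell_0+1)^2+C\,\Eb[(\ell_0+1+\tau)\Sigma],\qquad\Sigma:=\sum_{t<\tau}\big(N_t^{-1/2}+O_t^{-1/2}\big).\]
The time spent by $O$ at any given value is dominated by a fixed geometric variable. The same is true of $N$, whose increments dominate those of a walk with drift $1/3$. Treating the values up to $\ell_0$ and above $\ell_0$ separately, we get
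\[\|\Sigma\|_2\leq C\sum_{i\leq\ell_0}i^{-1/2}+\ell_0^{-1/2}\|\tau\|_2\leq C\sqrt{\ell_0}.\]
Thus $\Eb[\ell_1^2]\leq\ell_0^2+C\ell_0^{3/2}$. By the Markov property and Jensen's inequality, $\Eb[\ell_{j+1}^2]^{1/4}\leq\Eb[\ell_j^2]^{1/4}+C$ for all $j\geq0$, which proves (i).

For (ii), we compare the transitions of $X$ with the identity $V(x)=\sum_k\mu(k)V(x+k)$. The truncations can only increase each term. When $k>X_t$, we have $V(X_t-k)=0$, whereas one of the two truncated jumps leaves $X$ above $X_t/2$. The drift of $V(X_t)$ is therefore at least $V(\lceil X_t/2\rceil)\sum_{k>X_t}q_k\geq c/X_t$. The jumps to the right in $\ell_0$ steps have mean total length $\ell_0/3$, so $\Pb(\tau>\ell_0)\geq2/3$. Optional stopping and~\eqref{eqn:tau} give $\Eb[V(\ell_1)]\geq V(\ell_0)+c$. Hence $\Eb[\sqrt{\ell_j}]\geq c(\sqrt{\ell_0}+j)$. By the upper bound just proved and the Paley-Zygmund inequality, there is $c_0>0$ such that
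\[\Pb(\ell_j\geq c_0j^2)\geq c_0,\qquad j\in\N.\]

Call a layer \textit{long} if its last jump has $k\geq O+r^2$. A long layer among the first $r$ removes the vertices in (ii). By the renewal theorem, $O$ visits each positive value below its initial one with probability at least $c$. So a layer started from $\ell\geq c_0r^2/4$ vertices is long with probability at least
\[c\sum_{i\leq\ell}\ \sum_{k\geq i+r^2}q_k\geq\frac{c_1}{r}.\]
Let $\beta$ be the probability that one of the first $r$ layers is long. For $r/2\leq j<r$, the first long layer is the $(j+1)$-th with probability at least $(c_0-\beta)c_1/r$. Summing over $j$ gives $\beta\geq(c_0-\beta)c_1/3$, so $\beta\geq c$. The left side follows by reflection, since the maps $M^{(j)}$ do not depend on the peeling order.
\end{proof}

\subsection{Bottlenecks}

\begin{Prop}\label{prp:bottleneck}
For every $\varepsilon>0$, there is $c(\varepsilon)>0$ such that for all large $r$, some antichain of weight at least $c(\varepsilon)$ consists of patches with thickness at least $r$ and width at most $\varepsilon r^2$.
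\end{Prop}

\begin{proof}
We explore the $\IIC$ in two stages. First, we run the left exploration until $B$ equals $x:=r^2$, which reveals a region $e_1$. Then we explore $r$ layers of $M^x$, starting from $I_0=J_x$. Let $e_2$ be the region revealed in this second stage, and let $\widehat M\in\Omega_{\ell_r-1}$ be the unexplored map in which all of $I_r$ is \emph{painted black}. A path from $\rho$ to $\widehat M$ must visit $I_0,\ldots,I_r$, so it has length at least $r$.

We first bound the law of $\widehat M$. For $p>1/2$, a possible value of $e_1$ and a local event $F$,
\[\Pb_p(e_1,\ M^x\in F,\ |\C|=\infty)=w_p(e_1)\,\Pb^x_p(F,\ |\C|=\infty).\]
Divide by $\Pb_p(|\C|=\infty)$ and let $p\downarrow1/2$. By (R1) and (R2), we get $\Piic(e_1)=w(e_1)V(x)$ and $\Pb^x_p(\cdot\mid|\C|=\infty)\Rightarrow\Qb_x$. This is valid for every $x\in\N$. If $\C$ is infinite, so is the cluster of $\widehat M$. The same computation therefore gives
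\[\Piic(e_1,e_2,\ \widehat M\in F)\leq w(e_1)\,w(e_2)\,V(\ell_r-1)\,\Qb_{\ell_r-1}(F),\]
for local $F$ and hence for all $F$. Consequently, for $\Lambda>0$,
\begin{equation}\label{eqn:dom}
\Piic\big(\omega(\widehat M)>\Lambda r^2\mid e_1\big)\leq\Eb\left[\frac{V(\ell_r-1)}{V(r^2)}\,\Qb_{\ell_r-1}(\omega>\Lambda r^2)\right],
\end{equation}
where the expectation refers to the layers of the unconditioned $\UIHPT$, with $\ell_0=|J_x|$.

By Lemma~\ref{lem:iic}(iv), there is $\lambda$ such that $|J_x|\leq\lambda r^2$ with probability at least $3/4$. For such $e_1$, Lemma~\ref{lem:layers}(i) shows that $\ell_r/r^2$ and $V(\ell_r-1)/V(r^2)$ are bounded in $L^2$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:iic}(iv), the right-hand side of~\eqref{eqn:dom} tends to zero as $\Lambda\to\infty$, uniformly in $r$ and in such $e_1$. We fix $\Lambda$ so that $\Piic(\omega(\widehat M)\leq\Lambda r^2)\geq1/2$ for all $r\geq2$.

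On this event, let $z$ be the first gate of $\widehat M$, let $M':=\widehat M_z$, and write $M=e*M'$. The map $M'$ is disjoint from $I_r$, so it is unaffected by the painting and does not touch $e_1$ or $e_2$. Hence $\thk(e)\geq r$ and $\wid(e)\leq\Lambda r^2$. Moreover $z\in\C$, since $\C$ is infinite. The construction returns the same region $e$ if $M'$ is replaced by any map with an infinite cluster. So by Lemma~\ref{lem:iic}(i), the conditional law of $M'$ given $e$ is $\Piic$.

By Lemma~\ref{lem:iic}(iii), with probability bounded below, the $r$-th patch of $M'$ covers $[-\Lambda r^2,\Lambda r^2]$ and has width at most $\varepsilon r^2$. By Lemma~\ref{lem:concat}, $M$ then has a patch with thickness at least $r$ and width at most $\varepsilon r^2$. We conclude with Remark~\ref{rk:antichain}.
\end{proof}

\section{The one-arm conditioning}

Let $\pi_p(n):=\Pb_p(\rad\geq n)$. Our goal is to show that $\pi_p(n+1)/\pi_p(n)\to1$.

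\subsection{Preliminary estimates}

\begin{Lem}\label{lem:poly}
For every $r\in\N$, $\limsup\pi_p(n-r)/\pi_p(n)\leq Cr^6$.
\end{Lem}

\begin{proof}
By monotonicity we may assume that $r$ is large. Consider the following four peeling steps. The face on the edge $(-1,0)$ jumps at least $r^2$ edges to the left. The face on $(0,1)$ jumps at least $r^2$ edges to the right. The face on the new edge to the left of $\rho$ has a black inner vertex $z$. The face on the new edge to the right of $\rho$ has third vertex $z$. Then $z$ is a gate, whose patch has width $1$ and covers $[-r^2,r^2]$. These patches correspond to disjoint events, and have total weight
\[\Big(\sum_{k\geq r^2}q_k\Big)^2\cdot\frac13\cdot q_1\geq cr^{-6}.\]

Proposition~\ref{prp:bottleneck} provides an antichain of weight at least $c$, with thicknesses at least $r+1$ and widths at most $r^2$. Follow one of its patches by one of the above. Lemmas~\ref{lem:nest}, \ref{lem:concat} and~\ref{lem:iic}(i) show that with probability at least $cr^{-6}$, the $\IIC$ has a patch with thickness at least $r+1$ and width $1$. Let $\Ac$ be an antichain of such patches with weight at least $cr^{-6}$. By~\eqref{eqn:rad}, $\rad(a*M)\geq\rad(M)+r$ for $a\in\Ac$. For large $n$, the sets $a*\{\rad\geq n-r\}$ are disjoint by Lemma~\ref{lem:nest}. Hence $\pi_p(n)\geq\pi_p(n-r)\sum_{a\in\Ac}w_p(a)$.
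\end{proof}

We next show that the arm is unlikely to hide in a hole near the origin. Let $\pi_{p,k}(n)$ be the probability that $\rad\geq n$ in a percolated Boltzmann triangulation of the $(k+1)$-gon whose only black boundary vertex is the origin.

\begin{Lem}\label{lem:holes}
We have $\eta_p(n):=\sum_{k\in\N}q_k\pi_{p,k}(n)=o(\pi_p(n))$.
\end{Lem}

\begin{proof}
Fix $k$, and let $F$ be the local event that the face on $(-1,0)$ has third vertex $k$. On $F$, the cluster lies in the hole, so $\Piic(F)=0$. If the radius of the cluster within the hole is at least $n$, then $D\geq n-k$. By Theorem~\ref{thm:main}(ii), the inequality $D\leq\rad$ and Lemma~\ref{lem:poly},
\[q_k\pi_{p,k}(n)\leq\Pb_p(F\mid D\geq n-k)\,\pi_p(n-k)=o(\pi_p(n)).\]

It remains to bound $\sigma:=\sum_{k>L}q_k\pi_{p,k}(n)$ for large $L$. For $1\leq i\leq L$, let $F_i$ be the event that the face on $(-i-1,-i)$ jumps more than $L$ edges to the right, and that the cluster of $\rho$ has radius at least $n$ within the resulting hole. By re-rooting invariance, $\Pb_p(F_i)=\sigma$. The hole is separated from the rest of the map by a single edge, so distances in the hole are distances in $M$. Hence $F_i\subset\{\rad\geq n\}$.

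Given $F_i$, the event $F_j$ with $j>i$ requires a jump of at least $j-i$ edges in the unexplored map. Thus
\[\sum_{j>i}\Pb_p(F_j\mid F_i)\leq\sum_{m\in\N}\sum_{k\geq m}q_k=\frac13.\]
Bonferroni's inequality gives $\pi_p(n)\geq\frac23L\sigma$, and we let $L\to\infty$.
\end{proof}

\subsection{Good scales}

Let $\kappa\in\N$. Given $n$, we say that the scale $i\in\N$ is \textit{good} if there is $v\in\C$ such that
\[d(u,v)\geq n-\kappa2^{i+1}\quad\text{for every boundary vertex }u\in[-4^i,4^i].\]

\begin{Prop}\label{prp:good}
There is $\kappa\in\N$ such that
\[\lim_{m\to\infty}\ \limsup_{(p,n)\to(1/2,\infty)}\Pb_p\big(\text{fewer than }m/2\text{ of the scales }1,\ldots,m\text{ are good}\mid\rad\geq n\big)=0.\]
\end{Prop}

\begin{proof}
Explore $R:=\kappa2^{m+1}$ layers from $I_0=\{\rho\}$. Say that the scale $i$ is \textit{covered} if no boundary vertex of $[-4^i,4^i]$ belongs to $M^{(\kappa2^{i+1})}$. There are $\kappa$ blocks of $2^i$ layers between the layers $\kappa2^i$ and $\kappa2^{i+1}$. By Lemma~\ref{lem:layers}(ii), given the first $\kappa2^i$ layers, the scale $i$ fails to be covered with probability at most $2(1-c)^\kappa$. We choose $\kappa$ so that this is at most $2^{-40}$. The event $U_m$ that at least $m/2$ of the scales $1,\ldots,m$ are not covered then satisfies
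\[\Pb_p(U_m)\leq2^m2^{-20m}=2^{-19m}.\]

Let $n>R$, and suppose that some $v\in\C$ has $d(\rho,v)\geq n$. During the exploration, all black boundary vertices belong to the front, and so lie within distance $R$ of $\rho$. Hence $v$ is an inner vertex either of one of the holes or of $M^{(R)}$. In both cases, follow an open path from $\rho$ to $v$, and let $y$ be its last vertex on the boundary of that sub-map. Then $y$ belongs to the front. Even if all the other boundary vertices of the sub-map are painted white, the cluster of $y$ in it reaches distance $n-R$ from $y$.

We now take a union bound over $y$. By the spatial Markov property, the probability that some such $v$ lies in a hole is at most
\[2\,\Eb\Big[\sum_tX_t\Big]\,\eta_p(n-R),\]
where the sum runs over all the steps of the $R$ layers. The expectation is finite by~\eqref{eqn:tau} and Lemma~\ref{lem:layers}(i), and does not depend on $p$ or $n$. By Lemmas~\ref{lem:poly} and~\ref{lem:holes}, this bound is $o(\pi_p(n))$ for fixed $m$. Similarly, the probability that $U_m$ holds and some such $v$ lies in $M^{(R)}$ is at most
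\[\Eb[\ell_R\mathbf 1_{U_m}]\,\pi_p(n-R)\leq CR^2\,2^{-19m/2}\,\pi_p(n-R).\]
After division by $\pi_p(n)$, its upper limit is at most $CR^8\,2^{-19m/2}$ by Lemma~\ref{lem:poly}. This tends to zero as $m\to\infty$.

In the remaining case, $v\in M^{(R)}$ and at least $m/2$ scales are covered. Let $i\leq m$ be covered, and $r:=\kappa2^{i+1}$. A path from $u\in[-4^i,4^i]$ to $v$ meets $I_r$, whose vertices are at distance $r$ from $\rho$. Thus $d(u,v)\geq d(I_r,v)\geq n-r$, and the scale $i$ is good.
\end{proof}

\subsection{Proof of the one-arm result}

\begin{Prop}\label{prp:ratio}
As $(p,n)\to(1/2,\infty)$, we have $\pi_p(n+1)/\pi_p(n)\to1$.
\end{Prop}

\begin{proof}
Suppose instead that $\Pb_p(\rad=n)/\pi_p(n)\to\alpha>0$ along some sequence of pairs $(p,n)$. Let $G_i$ be the event that $\rad=n$ and the scale $i$ is good. By a diagonal extraction, we may assume that $\Pb_p(G_i)/\pi_p(n)$ has a limit $\alpha_i$ for every $i$. Proposition~\ref{prp:good} gives
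\[\liminf_{m\to\infty}\frac1m\sum_{i\leq m}\alpha_i\geq\frac\alpha2,\]
so $\alpha_i\geq\alpha/3$ for infinitely many $i$.

For every large such $i$, apply Proposition~\ref{prp:bottleneck} with $\varepsilon:=(4\kappa)^{-2}$ and $r:=\kappa2^{i+2}$. We get an antichain $\Ac_i$ of weight at least $c(\varepsilon)$, whose patches have thickness at least $\kappa2^{i+2}$ and width at most $4^i$. Let $K_i:=3\max_{a\in\Ac_i}|a|$. By~\eqref{eqn:rad},
\[n+\kappa2^{i+1}\leq\rad(a*M)\leq n+K_i\quad\text{for all }a\in\Ac_i\text{ and }M\in G_i.\]
For large $n$, the sets $a*G_i$, $a\in\Ac_i$, are disjoint by Lemma~\ref{lem:nest}. So by~\eqref{eqn:graft}, along our sequence,
\[\liminf\ \Pb_p\big(\rad-n\in[\kappa2^{i+1},K_i]\mid\rad\geq n\big)\geq c(\varepsilon)\,\frac\alpha3.\]
The right-hand side does not depend on $i$, and the intervals $[\kappa2^{i+1},K_i]$ do not depend on $(p,n)$. We can pick arbitrarily many values of $i$ for which these intervals are disjoint. The conditional probabilities then add up to more than one, a contradiction.
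\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By~\eqref{eqn:rad}, $\rad(a*M)\geq\rad(M)-\wid(a)$ for every patch $a$. Hence, by Proposition~\ref{prp:ratio},
\[\frac{\Pb_p(\rad(a*M)\geq n)}{\Pb_p(\rad(M)\geq n)}\geq\frac{\pi_p(n+\wid(a))}{\pi_p(n)}\longrightarrow1.\]
This is condition (b) of Theorem~\ref{thm:criterion}. Condition (a) follows from $\rad(M)\leq3\|M\|$.
\end{proof}

\section{Perspectives}

We expect that $\Pb_p(\cdot\mid\rad=n)$ also converges to $\Piic$, and likewise for the intrinsic radius, but we have not proved this. The argument of Section 4 does not apply, because a bud usually has no effect on either radius. One would need the law of the radius to be smooth at the lattice scale, whereas Proposition~\ref{prp:ratio} only shows that its atoms are small compared with its tail. Our proof also gives no rate of convergence, and does not determine the order of $\pi_{1/2}(n)$, which scaling suggests is $1/n$.

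The same questions can be asked for the annealed measure on the uniform infinite triangulation of the plane. There, the map beyond a gate has a finite boundary whose length must be remembered. The i.i.d.\ sequence of patches used here would then have to be replaced by a Markov chain.

\begin{thebibliography}{99}

\bibitem{AD} R.~Abraham and J.-F. Delmas. Local limits of conditioned Galton-Watson trees: the infinite spine case. \textit{Electron. J. Probab.}, 19, 2014.

\bibitem{A03} O.~Angel. Growth and percolation on the uniform infinite planar triangulation. \textit{Geom. Funct. Anal.}, 13, 2003.

\bibitem{A04} O.~Angel. Scaling of percolation on infinite planar maps, I. arXiv:math/0501006.

\bibitem{AC} O.~Angel and N.~Curien. Percolations on random maps I: half-plane models. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 51, 2015.

\bibitem{AR} O.~Angel and G.~Ray. Classification of half-planar maps. \textit{Ann. Probab.}, 43, 2015.

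\bibitem{BCM} O.~Bernardi, N.~Curien and G.~Miermont. A Boltzmann approach to percolation on random triangulations. \textit{Canad. J. Math.}, 71, 2019.

\bibitem{BD} J.~Bertoin and R.~A. Doney. On conditioning a random walk to stay nonnegative. \textit{Ann. Probab.}, 22, 1994.

\bibitem{CK} N.~Curien and I.~Kortchemski. Percolation on random triangulations and stable looptrees. \textit{Probab. Theory Related Fields}, 163, 2015.

\bibitem{GMS} M.~Gorny, \'E.~Maurel-Segala and A.~Singh. The geometry of a critical percolation cluster on the UIPT. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 54, 2018.

\bibitem{He} X.~He. Local convergence of critical random trees and continuous-state branching processes. arXiv:1503.00951.

\bibitem{Hi} M.~Hillairet. Short, quantitative construction of the IIC in planar percolation. arXiv:2509.18852.

\bibitem{HK} R.~van~der Hofstad and W.~Kager. Pattern theorems, ratio limit theorems and Gumbel maximal clusters for random fields. \textit{J. Stat. Phys.}, 130, 2008.

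\bibitem{J} A.~A. J\'arai. Incipient infinite percolation clusters in 2D. \textit{Ann. Probab.}, 31, 2003.

\bibitem{K63} H.~Kesten. On the number of self-avoiding walks. \textit{J. Math. Phys.}, 4, 1963.

\bibitem{K86} H.~Kesten. The incipient infinite cluster in two-dimensional percolation. \textit{Probab. Theory Related Fields}, 73, 1986.

\bibitem{Ma} N.~Madras. A pattern theorem for lattice clusters. \textit{Ann. Comb.}, 3, 1999.

\bibitem{Me} L.~M\'enard. Percolation probability and critical exponents for site percolation on the UIPT. arXiv:2201.11920.

\bibitem{R} L.~Richier. The incipient infinite cluster of the uniform infinite half-planar triangulation. \textit{Electron. J. Probab.}, 23, 2018. arXiv:1704.01561.

\end{thebibliography}

\end{document}
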